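# A short proof of local well-posedness for the intermediate nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chapouto, Forlano and Laurens proved that the intermediate nonlinear Schrödinger equation is locally well-posed in $H^s(\mathbb R)$, first for $s>1/4$ and then for $s>0$. We give a short proof for all $s>0$ and data of any size. One commutator identity turns the equation into a polynomial system for two unknowns. This system is solved by a single contraction, with no case analysis of frequencies or modulations. We recover every assertion of the original theorem, including uniqueness in its solution class.

## 1. Introduction

We consider the Cauchy problem on the line

$$
\partial_tu+i\partial_x^2u=\beta u(1+i\mathcal T_h)\partial_x|u|^2+i\gamma|u|^2u,\qquad u(0)=u_0. \tag{1}
$$

Here $\beta,\gamma\in\mathbb R$ and $0<h\le\infty$. The operator $\mathcal T_h$ has symbol $-i\coth(h\xi)$, read as $-i\operatorname{sgn}\xi$ when $h=\infty$. The case $h=\infty$, $\gamma=0$ is the continuum Calogero–Moser equation.

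### Notation

Write $\langle\xi\rangle=1+|\xi|$ and $\xi_\pm=\max(\pm\xi,0)$, and let $P_\pm$ be the projection to frequencies $\pm\xi>0$. Set

$$
L=\partial_t+i\partial_x^2,\qquad \Lambda_\pm=\partial_xP_\pm,\qquad \partial^{-1}f=\int_{-\infty}^xf,\qquad F[u]=\partial^{-1}|u|^2 .
$$

Fix a smooth even cutoff $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For dyadic $N\ge1$ put $f_{\le N}=\chi(D/N)f$. Let $\Delta_1f=f_{\le1}$ and $\Delta_Nf=f_{\le N}-f_{\le N/2}$ for $N\geq 2$, and let $P_{\pm,\mathrm{hi}}=P_\pm(1-\Delta_1)$.

For a weight $m(\xi)$, the Bourgain space adapted to $L$ has norm

$$
\|f\|_{X^{m,\theta}}=\|m(\xi)\langle\tau-\xi^2\rangle^\theta\tilde f(\tau,\xi)\|_{L^2},
$$

where $\tilde f$ is the space-time Fourier transform. We write $X^{s,\theta}$ when $m=\langle\xi\rangle^s$. A subscript $T$ denotes restriction to $[0,T]$.

Equation (1) reads

$$
Lu=Vu,\qquad V=2\beta P_+\partial_x|u|^2+iA|u|^2, \tag{2}
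$$

where $A$ has the real, even, bounded symbol $\gamma+\beta(\xi\coth(h\xi)-|\xi|)$. We use nothing else about $A$.

A *solution* is a function $u\in C_TL^2$ satisfying (2) in distributions, with $Vu=\lim_N V_{\le N}u_{\le N}$. In the classes considered below, Lemma 2 shows that this limit exists and does not depend on how the frequencies are truncated.

### Previous results

De Moura and Pilod [3] proved local well-posedness for $s>1/2$. The main theorem of Chapouto, Forlano and Laurens [1, Theorem 1.1] is local well-posedness for $s>1/4$. It gives a small $\delta>0$, a time $T=T(\|u_0\|_{H^s})$, and a unique solution in the class

$$
\begin{gathered}
u\in C_TH^s\cap L^4_TW^{s,4}\cap\big(X_T^{s-\frac14-11\delta,\frac12}+X_T^{s-1,1}\big),\\
P_{+,\mathrm{hi}}(e^{i\beta F[u]}u),\ \ P_{-,\mathrm{hi}}u\ \in X_T^{s,\frac12+\delta}.
\end{gathered} \tag{3}
$$

The proof is a bootstrap on the smooth solutions of [3]. It uses a decomposition of the solution and trilinear estimates proved case by case.

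The best known large-data result is due to the same authors [2]. It covers all $s>0$ and gives a smooth solution map. The proof is a contraction for a system of four unknowns. The worst interaction is handled by substituting a further decomposition, which involves $e^{i\beta F}$ and two auxiliary nonlinear operators. Closing the argument requires smoothing estimates for those operators and nonlinear smoothing for three of the unknowns.

At $s=0$, Hadama [5] treats small data. Killip, Laurens and Vişan [6] treat the Calogero–Moser equation in the Hardy space, using integrability.

### The theorem

Given $s>0$, fix

$$
0<\delta\le\tfrac1{72}\min(s,1),\qquad \varepsilon=18\delta,\qquad r=s-\varepsilon,\qquad b=\tfrac12+\delta,\qquad b'=\tfrac12-2\delta .
$$

Thus $\varepsilon\le\frac14\min(s,1)$. Put $m_0(\xi)=\langle\xi_+\rangle^{-1}$ and

$$
\mathcal U_T=\bigcup_{\sigma>0}\Big\{u\in C_TH^\sigma\cap X_T^{m_0,\frac12}:\ |u|^2\in L^2_TH^{\sigma+\frac12}\Big\}.
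$$

**Theorem.** *Let $s>0$, $0<h\le\infty$ and $\beta,\gamma\in\mathbb R$.*

**(a)** *For every $R>0$ there is $T>0$ such that, whenever $\|u_0\|_{H^s}<R$, equation (1) has a solution $u\in\mathcal U_T$ with*

$$
u\in C_TH^s\cap L^4_TW^{s,4}\cap X_T^{s-\varepsilon,b},\qquad P_+(e^{i\beta F[u]}u),\ P_-u\in X_T^{s,b}.
$$

*In these norms, all three functions are Lipschitz and real-analytic in $u_0$.*

**(b)** *For any $T>0$, two solutions in $\mathcal U_T$ with the same data coincide.*

**(c)** *If $s>1/4$, every function satisfying (3) belongs to $\mathcal U_T$.*

Since $\varepsilon\le1/4$, the solution in (a) satisfies (3). The theorem therefore contains [1, Theorem 1.1].

### What is new

The range $s>0$ is that of [2]. The contribution here is the proof.

We treat $z=e^{i\beta F[u]}u$ as an independent unknown and make two observations.

1. The gauge factor is a quadratic polynomial in $(u,z)$, namely $g=1+i\beta\partial^{-1}(z\bar u)$.
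2. The derivative of the density satisfies
$$
\partial_x|u|^2=2\operatorname{Re}\big(\bar u\Lambda_-u+\bar z\Lambda_+z-\bar z[\Lambda_+,g]u\big).
$$

The last term is quartic and has a bounded symbol. In the other two terms, derivatives fall only on $P_-u$ and $P_+z$. These are exactly the components for which the linear estimate loses no regularity. The resulting system has only cubic and quintic terms, and its whole nonlinear analysis is Proposition 5. We need no auxiliary smoothing operators, no further decomposition of the solution, and no earlier well-posedness theorem.

Several ingredients come from earlier work.

- The gauge and the bilinear estimate are taken from Ozawa and Tsutsumi [7].
- The choice of $P_-u$ and $P_+z$ is from [3], following Tao [8].
- Using the bilinear estimate twice, and giving the bad component slightly less regularity, appear in [2].
- Viewing $V$ as a rough potential is Hadama's approach [4, 5].
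- Enlarged systems for derivative equations go back to Hayashi and Ozawa [9], and the commutator is Calderón's [10].

We do not address the global results of [1, 2] or the nonlinear smoothing statement of [2].

## 2. Standard tools

We quote two textbook facts.

The first is the Sobolev product law [11, Theorem 8.3.1]. It says that $H^{a}\cdot H^{a'}\subset H^c$ if $a+a'>0$, $c\le\min(a,a')$ and $c<a+a'-\frac12$. In particular,

$$
H^r\cdot H^r\subset H^{s+\varepsilon-\frac12},\qquad H^{r+\frac12}\cdot H^{s-\frac12}\subset H^{s-\frac12}. \tag{4}
$$

The second is the linear theory of Bourgain spaces [12, §2]. Let $S(t)=e^{-it\partial_x^2}$ and $\mathcal If=\int_0^tS(t-t')f(t')\,dt'$. Then $X^{\sigma,b}\subset C_b(\mathbb R;H^\sigma)$, and for $T\le1$,

$$
\|S(t)f_0\|_{X_T^{m,b}}\lesssim\|m\hat f_0\|_{L^2},\qquad \|\mathcal If\|_{X_T^{m,b}}\lesssim T^\delta\|f\|_{X_T^{m,-b'}}. \tag{5}
$$

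The next three lemmas are also standard, and we include their proofs. Space-time multilinear estimates are proved for Schwartz functions and extended by density.

Let $f^\sharp$ be the function with space-time Fourier transform $|\tilde f|$. The norms of $X^{m,\theta}$ and $L^2_tH^\sigma$ depend only on $|\tilde f|$, and do so monotonically. We may therefore use pointwise inequalities between symbols, after replacing each input $f$ by $f^\sharp$.

**Lemma 1** (bilinear estimate [7]). *We have*

$$
\|f\bar\phi\|_{L^2_tH^{1/2}}\lesssim\|f\|_{X^{0,b}}\|\phi\|_{X^{0,b}}, \tag{6}
$$

$$
\|f\bar\phi\|_{L^2_tH^{1/2-\varepsilon}}\lesssim\|f\|_{X^{0,b'}}\|\phi\|_{X^{0,b'}}. \tag{7}
$$

*Proof.* By Sobolev embedding in $x$ and then in $t$,

$$
\|f\bar\phi\|_{L^2_tH^{-1}}\lesssim\|f\|_{L^4_tL^2_x}\|\phi\|_{L^4_tL^2_x}\lesssim\|f\|_{X^{0,1/4}}\|\phi\|_{X^{0,1/4}}.
$$

This gives (6) at output frequencies $|k|\le1$. For $|k|>1$, apply Cauchy–Schwarz to the convolution and use

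$$
\iint\langle\tau+\tau'-(k+\eta)^2\rangle^{-2b}\langle\tau'-\eta^2\rangle^{-2b}\,d\tau'd\eta=\frac{C}{|k|}.
$$

To evaluate this integral, take the two bracketed quantities as variables; the Jacobian is $2|k|$. Bilinear interpolation between (6) and the first display, with weight $12\delta$ on the latter, gives (7). ∎

Take $\phi=f$ in (6), or take $\phi$ to be a cutoff, or use $\langle\xi-\eta\rangle^r\le\langle\xi\rangle^r\langle\eta\rangle^r$. These give, respectively,

$$
X^{0,b}\subset L^4_{t,x},\qquad X^{0,b}\subset L^2_{\rm loc}H^{1/2}_{\rm loc},\qquad \|f\bar\phi\|_{L^2_tH^{r+1/2}}\lesssim\|f\|_{X^{r,b}}\|\phi\|_{X^{r,b}}. \tag{8}
$$

**Lemma 2** (rough potentials). *Suppose $m(\xi+k)\le m(\xi)\mu(k)$, and put*

$$
\|V\|_{Y_\mu}=\|\mu(k)\langle k\rangle^{\varepsilon-\frac12}\tilde V(\tau,k)\|_{L^2}.
$$

*Then, for $T\le1$,*

$$
\|Vf\|_{X^{m,-b'}}\lesssim\|V\|_{Y_\mu}\|f\|_{X^{m,b'}},\qquad
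\|\mathcal I(Vf)\|_{X_T^{m,b}}\lesssim T^\delta\|V\|_{Y_\mu}\|f\|_{X_T^{m,b'}}.
$$

*Proof.* The hypothesis reduces the first estimate to $m=\mu=1$, where it is dual to (7). The second then follows from (5). ∎

The hypothesis holds for $(m,\mu)=(m_0,\langle k_-\rangle)$. It also holds for $m=\mu=m_\pm$, where

$$
m_\pm(\xi)=\langle\xi\rangle^r\langle\xi_\pm\rangle^\varepsilon .
$$

The weight $m_\pm$ measures $s$ derivatives on the half-line $\pm\xi>0$, and $s-\varepsilon$ derivatives on the other.

**Lemma 3** (multipliers). *Let $\|\varphi\|_B=\sum_NN^s\|\Delta_N\varphi\|_{L^\infty}$ and $1<p<\infty$. Then*

$$
\|\partial^{-1}(f\bar\phi)\|_B\lesssim\|f\|_{H^r}\|\phi\|_{H^r},
$$

$$
\|\varphi f\|_{W^{s,p}}\lesssim\|\varphi\|_B\|f\|_{W^{s,p}},\qquad \|P_+(\varphi P_-f)\|_{W^{s,p}}\lesssim\|\varphi\|_B\|f\|_{L^p}.
$$

*Proof.* In the first estimate, the term $N=1$ is controlled by $\|f\bar\phi\|_{L^1}$. For $N\ge2$, Bernstein's inequality and (4) give

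$$
\|\Delta_N\partial^{-1}(f\bar\phi)\|_{L^\infty}\lesssim N^{-1/2}\|\Delta_N(f\bar\phi)\|_{L^2}\lesssim N^{-s-\varepsilon}\|f\|_{H^r}\|\phi\|_{H^r}.
$$

Multiplication by $\Delta_N\varphi$ has norm $O(N^s\|\Delta_N\varphi\|_{L^\infty})$ on $W^{s,p}$. This is the Leibniz rule for integer $s$, and follows by interpolation otherwise.

Finally, $P_+(\Delta_N\varphi\cdot P_-f)$ has frequencies in $[0,2N]$, so its $W^{s,p}$ norm is $O(N^s\|\Delta_N\varphi\|_{L^\infty}\|f\|_{L^p})$. Sum each bound over $N$. ∎

In particular, multiplication by $F[u_0]$ has norm $O(\|u_0\|_{H^s}^2)$ on $H^s$. Summing the exponential series shows that

$$
u_0\longmapsto z_0:=e^{i\beta F[u_0]}u_0 \tag{9}
$$

is real-analytic on $H^s$ and Lipschitz on bounded sets.

## 3. The polynomial system

For two independent functions $u$ and $z$, define

$$
g=1+i\beta\,\partial^{-1}(z\bar u),\qquad E=z-gu,
$$

$$
G=2\operatorname{Re}\big(\bar u\Lambda_-u+\bar z\Lambda_+z-\bar z[\Lambda_+,g]u\big).
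$$

We will solve

$$
\boxed{\;Lu=Vu,\qquad Lz=-\bar Vz,\qquad V=2\beta P_+G+iA|u|^2\;} \tag{10}
$$

and then show that $E=0$. Since $G$ and $A|u|^2$ are real, $\operatorname{Re}V=\beta G$.

The commutator is given by

$$
\widehat{[\Lambda_+,g]u}(\xi)=\frac1{2\pi}\int\frac{\xi_+-\eta_+}{\xi-\eta}\,\widehat{g_x}(\xi-\eta)\,\hat u(\eta)\,d\eta,
\qquad 0\le\frac{\xi_+-\eta_+}{\xi-\eta}\le1. \tag{11}
$$

For $u\in L^2$ and $g\in H^1$ this is immediate. It extends to bounded $g$ with $g_x\in L^2$ by applying it to $\chi(x/n)g$ and letting $n\to\infty$.

The formula for $G$ makes literal sense for $u,z\in X^{r,b}$. Indeed, by (8), for almost every $t$ we have $P_\pm u,P_\pm z\in H^{1/2}_{\rm loc}$ and $g_x\in H^{r+1/2}$. The first two products in $G$ thus pair $H^{1/2}_{\rm loc}$ with $H^{-1/2}_{\rm loc}$, and the Lipschitz function $g$ is a multiplier on both spaces. Also $[\Lambda_+,g]u\in L^2$ by (11), because $\widehat{g_x}\in L^1$. The same bounds show that the distribution $G$ depends continuously on $(u,z)$.

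**Lemma 4** (three identities).

**(i)** *For $u,z\in L^2$, we have $E=0$ if and only if $z=e^{i\beta F[u]}u$. In that case $g=e^{i\beta F[u]}$.*

**(ii)** *For $u,z\in X_T^{r,b}$, we have $|g|^2-1=2\beta\,\partial^{-1}\operatorname{Im}(z\bar E)$ and*

$$
G-\partial_x|u|^2=2\operatorname{Re}\Big(\bar z\Lambda_+E+\big(g\bar E+(|g|^2-1)\bar u\big)\Lambda_+u\Big).
$$

*In particular, $E=0$ implies $G=\partial_x|u|^2$.*

**(iii)** *Suppose $u,z\in C^1_TH^\infty$ satisfy $Lu=Vu$ and $Lz=-\bar Vz$ for some function $V$. Then*

$$
LE=VE-2\big(\operatorname{Re}V-\beta\partial_x|u|^2\big)z .
$$

*Proof.* (i) If $E=0$, then $g_x=i\beta|u|^2g$ and $g(-\infty)=1$, so $g=e^{i\beta F[u]}$. Conversely, if $z=e^{i\beta F[u]}u$, then $i\beta z\bar u=\partial_xe^{i\beta F[u]}$, and we integrate.

(ii) The first formula follows from

$$
\partial_x|g|^2=2\operatorname{Re}(i\beta z\,\overline{gu})=2\operatorname{Re}\big(i\beta z(\bar z-\bar E)\big)=2\beta\operatorname{Im}(z\bar E).
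$$

For the second, subtract $\partial_x|u|^2=2\operatorname{Re}(\bar u\Lambda_-u+\bar u\Lambda_+u)$ from $G$, and use

$$
\Lambda_+z-[\Lambda_+,g]u=\Lambda_+E+g\Lambda_+u,\qquad \bar zg=g\bar E+|g|^2\bar u .
$$

(iii) The potentials cancel in $\partial_t(z\bar u)=-i\partial_x(z_x\bar u-z\bar u_x)$. Hence $g_t=\beta(z_x\bar u-z\bar u_x)$ and $Lg=-2\beta z\bar u_x$. Therefore

$$
L(gu)=gLu+uLg+2ig_xu_x=Vgu-2\beta z\,\partial_x|u|^2 .
$$

Subtract this from $Lz=-\bar Vz$ and write $gu=z-E$. ∎

We place $(u,z)$ in $\mathcal X=X^{m_-,b}\times X^{m_+,b}$. This means that $u,z\in X^{r,b}$ and $P_-u,P_+z\in X^{s,b}$.

**Proposition 5.** *The map $(u,z)\mapsto V$ in (10) is the sum of a quadratic and a quartic map, each given by a bounded real-multilinear map from $\mathcal X$ to $Y_{m_-}$.*

*Proof.* The weight $m_-(k)\langle k\rangle^{\varepsilon-1/2}$ defining $Y_{m_-}$ is at most $\langle k\rangle^{r+1/2}$. So (8) controls $A|u|^2$. For $k>0$ the weight equals $\langle k\rangle^{s-1/2}$. It therefore remains to bound $G$ in $L^2_tH^{s-1/2}$.

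*Quadratic terms.* The form $\bar\phi\Lambda_\pm f+f\overline{\Lambda_\pm\phi}$ has symbol $\pm i(\xi_\pm-\eta_\pm)$. Here $\xi$ and $\eta$ are the frequencies of $f$ and $\phi$, and the output frequency is $k=\xi-\eta$. We have

$$
|\xi_\pm-\eta_\pm|\le\min\big(|k|,\max(\xi_\pm,\eta_\pm)\big)\le\langle k\rangle^{1-\varepsilon}\langle\xi_\pm\rangle^\varepsilon\langle\eta_\pm\rangle^\varepsilon .
$$

Hence

$$
\langle k\rangle^{s-\frac12}|\xi_\pm-\eta_\pm|\le\langle k\rangle^{\frac12}m_\pm(\xi)m_\pm(\eta),
$$

and (6) gives the required bound.

*Quartic term.* By (11) and $g_x=i\beta z\bar u$, the space-time Fourier transform of $\bar z[\Lambda_+,g]u$ is dominated by that of $|\beta|\,q\bar q$, where $q=z^\sharp\overline{u^\sharp}$. By (4) and (8),

$$
\|q\bar q\|_{L^2_tH^{s-1/2}}\lesssim\|q\|_{L^2_tH^{r+1/2}}\|q\|_{L^\infty_tH^{s-1/2}}\lesssim\|u\|_{X^{r,b}}^2\|z\|_{X^{r,b}}^2 .
$$

The same line applies to four different inputs. ∎

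All these maps act at each fixed time, so their bounds pass to the restricted space $\mathcal X_T$.

## 4. Existence: proof of (a)

**Step 1: the contraction.** With $z_0$ as in (9), write (10) as

$$
(u,z)=S(t)(u_0,z_0)+\mathcal N(u,z),\qquad \mathcal N(u,z)=\big(\mathcal I(Vu),-\mathcal I(\bar Vz)\big).
$$

Note that $\|\bar V\|_{Y_{m_+}}=\|V\|_{Y_{m_-}}$. By Lemma 2 and Proposition 5, $\mathcal N$ is a cubic plus a quintic polynomial on $\mathcal X_T$. For $U,U'$ of norm at most $M$,

$$
\|\mathcal N(U)-\mathcal N(U')\|_{\mathcal X_T}\le CT^\delta(M^2+M^4)\|U-U'\|_{\mathcal X_T}. \tag{12}
$$

By (5) and (9), we can choose $M=M(R)$ so that the free term has norm less than $M/2$. Then choose $T\le1$ with $CT^\delta(M^2+M^4)\le1/2$.

We obtain a fixed point $\Psi(u_0)=(u,z)$ for every $\|u_0\|_{H^s}<R$. The map $\Psi$ is Lipschitz, commutes with spatial translations, and satisfies $\Psi(0)=0$. It is real-analytic by the analytic implicit function theorem.

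**Step 2: $E=0$.** Since $E$ is a continuous polynomial map from $\mathcal X_T$ to $C_TL^2$, we may assume by density that $u_0\in H^\infty$.

Let $(u,z)=\Psi(\lambda u_0)$. Then $E$ is a real-analytic function of $\lambda$ on an open interval containing $[0,1]$. It suffices to show that $E$ vanishes to infinite order at $\lambda=0$. We write $f=O(\lambda^j)$ if, for every $n$, $\|f\|_{C_TH^n}\le C_n|\lambda|^j$ for small $\lambda$.

Regularity follows from translation invariance, as in the parameter trick of [13]. The map

$$
(\lambda,y)\longmapsto\Psi\big(\lambda u_0(\cdot+y)\big)=\Psi(\lambda u_0)(\cdot,\cdot+y)
$$

is smooth into $(C_TL^2)^2$ and vanishes at $\lambda=0$. Differentiating in $y$ shows that $u,z=O(\lambda)$. Thus $g$ and all its spatial derivatives are bounded, and $V=O(\lambda^2)$. By (10), $u,z\in C^1_TH^\infty$.

Lemma 4(i) and (iii) now give

$$
LE=VE-2\beta\big(G-\partial_x|u|^2\big)z,\qquad E|_{t=0}=0 .
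$$

Suppose $E=O(\lambda^j)$, which holds for $j=1$. By Lemma 4(ii), $G-\partial_x|u|^2=O(\lambda^{j+1})$. Hence $LE=O(\lambda^{j+2})$, and Duhamel's formula gives $E=O(\lambda^{j+2})$. This step loses a derivative, which is harmless because the hypothesis covers every $n$.

By induction, $E$ vanishes to infinite order at $\lambda=0$. Hence $E=0$ at $\lambda=1$.

**Step 3: conclusion.** By Lemma 4, $z=e^{i\beta F[u]}u$ and $G=\partial_x|u|^2$. So $u$ solves (2).

Membership in $\mathcal X_T$ gives $u\in X_T^{r,b}$ and $P_-u,P_+z\in X_T^{s,b}$. By (8), $u\in\mathcal U_T$. Since $u=\bar gz$, we have

$$
u=P_-u+P_+(\bar g\,P_+z)+P_+(\bar g\,P_-z).
$$

By (8), $X_T^{\sigma,b}\subset C_TH^\sigma\cap L^4_TW^{\sigma,4}$ for $\sigma=0$ and $\sigma=s$. Lemma 3 gives $\bar g\in C_TB$. Applied with $p=2$ and $p=4$, it also shows that the right side is a continuous polynomial map from $\mathcal X_T$ to $C_TH^s\cap L^4_TW^{s,4}$. Composing with $\Psi$ proves (a). ∎

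## 5. Uniqueness: proof of (b)

Take two solutions in $\mathcal U_T$ with the same data. Choose $s>0$ so that both satisfy the definition of $\mathcal U_T$ with $\sigma=s$, and fix the other parameters accordingly.

By continuity and time translation, it suffices to prove that they agree for a short time. We may therefore shrink $T$. By (12), it is enough to show that each solution $u$ is the first component of a solution $(u,z)\in\mathcal X_T$ of (10) with data $(u_0,z_0)$.

Let $V$ be as in (2), extended by zero outside $[0,T]$. Because of the projection $P_+$,

$$
\langle k_-\rangle|\hat V(t,k)|\lesssim\langle k\rangle\,\big|\widehat{|u|^2}(t,k)\big| .
$$

Hence $V\in Y_{m_-}\cap Y_{\langle k_-\rangle}$.

For small $T$, Lemma 2 shows that the linear equation $f=S(t)u_0+\mathcal I(Vf)$ has a solution in $X_T^{m_-,b}$. It also shows that there is at most one solution in the larger space $X_T^{m_0,1/2}$. Thus $u\in X_T^{m_-,b}$. Using Lemma 2 again, *define* $z\in X_T^{m_+,b}$ by

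$$
Lz=-\bar Vz,\qquad z(0)=z_0 .
$$

To see that $E=0$, let $u^N,z^N$ solve the same linear equations with $V,u_0,z_0$ replaced by $V_{\le N},(u_0)_{\le N},(z_0)_{\le N}$. Since $V_{\le N}\in C_TH^\infty$, these solutions belong to $C^1_TH^\infty$. By Lemma 2, $(u^N,z^N)\to(u,z)$ in $\mathcal X_T$. So the corresponding functions $E^N$ converge to $E$ in $C_TL^2$. In particular, $E^N(0)\to E(0)=0$.

Lemma 4(iii) gives

$$
LE^N=V_{\le N}E^N-W^Nz^N,\qquad W^N=2\beta\,\partial_x\big((|u|^2)_{\le N}-|u^N|^2\big).
$$

By (8), $W^N\to0$ in $L^2_TH^{r-1/2}$. Since $r\ge\varepsilon$, it also tends to zero in $Y_1$.

Apply Lemma 2 with $m=\mu=1$. For small $T$, the term $V_{\le N}E^N$ can be absorbed uniformly in $N$, and we get

$$
\|E^N\|_{X_T^{0,b}}\lesssim\|E^N(0)\|_{L^2}+\|W^N\|_{Y_1}\|z^N\|_{X_T^{0,b}}\longrightarrow0 .
$$

Hence $E=0$. By Lemma 4(ii), $G=\partial_x|u|^2$, so $(u,z)$ solves (10). ∎

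## 6. The original solution class: proof of (c)

Well-posedness is now proved. This section only compares function spaces and does not use the equation.

Let $u$ satisfy (3), and put $v=P_{+,\mathrm{hi}}(e^{i\beta F[u]}u)$ and $w=P_{-,\mathrm{hi}}u$. Lowering $s$, we may assume $\frac14<s<\frac12$. Constants may depend on $u$ and $T$.

**Step 1: $u\in X_T^{m_0,1/2}$.** Since $11\delta\le\frac14$, we have

$$
u\in X_T^{s,0}\cap\big(X_T^{s-\frac12,\frac12}+X_T^{s-1,1}\big).
$$

One extension operator serves all three spaces: reflect $S(-t)u(t)$ evenly at $t=0$ and $t=T$, cut off in time, and apply $S(t)$.

Put $\omega=\langle\tau-\xi^2\rangle$. The weight $\langle\xi\rangle^{s-1/2}\omega^{1/2}$ is at most $\langle\xi\rangle^s$ where $\omega\le\langle\xi\rangle$, and at most $\langle\xi\rangle^{s-1}\omega$ elsewhere. Therefore

$$
u\in X_T^{s-\frac12,\frac12}. \tag{13}
$$

Now $u-w$ has frequencies in $[-2,\infty)$, where $m_0\lesssim\langle\xi\rangle^{s-1/2}$. Since also $w\in X_T^{s,1/2}$, we get $u\in X_T^{m_0,1/2}$.

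**Step 2: the density.** Fix $\psi\in C_c^\infty((\frac18,8))$ equal to $1$ on $[\frac14,4]$. For $N\ge32$, set $\ell=u_{\le N/32}$ and $Q_\pm=\psi(\pm D/N)$. By frequency support,

$$
\Delta_N|u|^2=\Delta_N\Big(|u-\ell|^2+2\operatorname{Re}\big(\bar\ell\,Q_+u+\bar\ell\,Q_-u\big)\Big).
$$

Moreover,

$$
Q_-u=Q_-w,\qquad e^{i\beta F[u]}Q_+u=Q_+v-[Q_+,e^{i\beta F[u]}]u .
$$

Taking norms on $[0,T]\times\mathbb R$, we obtain

$$
\|\Delta_N|u|^2\|_{L^2}\lesssim\|u-\ell\|_{L^4}^2+\|\ell\|_{L^4}\big\|[Q_+,e^{i\beta F[u]}]u\big\|_{L^4}+\|\bar\ell\,Q_+v\|_{L^2}+\|\bar\ell\,Q_-w\|_{L^2}.
$$

The first term is $O(N^{-2s})$, because $u\in L^4_TW^{s,4}$.

For the second, the embedding $H^s\subset L^{2/(1-2s)}$ gives $|F[u](x)-F[u](y)|\lesssim|x-y|^{2s}$. The kernel of the commutator is thus bounded by $CN|\check\psi(N(x-y))|\,|x-y|^{2s}$. By Young's inequality, this term is also $O(N^{-2s})$.

The last two products have frequencies of size comparable to $N$. By (13), $\|\ell\|_{X_T^{0,1/2}}\lesssim N^{1/2-s}$, while $Q_+v$ and $Q_-w$ are $O(N^{-s})$ in $X_T^{0,1/2}$. For inputs in $X^{0,1/2}$, estimate (7) holds with any small loss $\kappa>0$ in place of $\varepsilon$. So these two terms are

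$$
O\big(N^{\kappa-\frac12}\,N^{\frac12-s}\,N^{-s}\big)=O(N^{\kappa-2s}).
$$

The low frequencies of $|u|^2$ are controlled by $\|u\|_{L^4}^2$. Hence $|u|^2\in L^2_TH^a$ for every $a<2s$. Since $2s>\frac12$, we conclude that $u\in\mathcal U_T$. ∎
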